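# A Short Proof that Automating Cutting Planes is NP-Hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the theorem of Göös, Koroth, Mertz, and Pitassi (STOC 2020) that short Cutting Planes (CP) refutations are NP-hard to find. We obtain the full polynomial-versus-exponential gap, against semantic CP with unrestricted coefficients. There are two ingredients, both proved from scratch:

1. A lifting theorem whose proof fixes the gadget pointers *once, at random*, and then translates a refutation line by line. One greedy selection replaces min-entropy, partitioning schemes, and error sets.
2. A small formula about *shift registers*, which replaces the formula of Atserias and Müller.

## 1 Introduction

A short refutation of an unsatisfiable formula helps a solver only if the solver can find it. Bonet, Pitassi, and Raz [BPR00] formalized this requirement.

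> ***Automatability.*** An algorithm *automates* a proof system if it refutes every unsatisfiable CNF formula in that system, in time polynomial in the size of the formula plus the size of its shortest refutation.

*Hardness.* Atserias and Müller [AM20] proved that automating Resolution is NP-hard. Göös, Koroth, Mertz, and Pitassi [GKMP20] did the same for Cutting Planes. Their proof takes the analysis of [AM20] as given and combines it with a multi-party version of the lifting theorem of Garg, Göös, Kamath, and Sokolov [GGKS18].

*Simplifications.* Both foundations have since been revisited. De Rezende et al. [RGN+21] simplified the Resolution result by a reduction from the weak pigeonhole principle. Lovett et al. [LMM+22] simplified two-party lifting using sunflowers, and sharper versions appear in [RFJ+24, RV25]. These lifting proofs still maintain large sets of pointer vectors and partition them into structured pieces.

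**This work.** We prove the theorem of [GKMP20] without using any of these results.

- (§4) We prove the required lifting theorem by a greedy selection and a union bound. The proof uses a single pointer vector for the entire refutation.
- (§5) We define a formula to be lifted and analyze it directly.

### 1.1 Cutting Planes

A *semantic CP refutation* of a CNF formula is a sequence of linear inequalities over its variables, called *lines*, that ends in $0\ge 1$. Its *length* is the number of lines. There are two kinds of lines.

- *Axiom.* The line is $\lambda\ge0$ for a literal $\lambda$, or $\sum_{\lambda\in D}\lambda\ge1$ for a clause $D$ of the formula. A negated variable $\neg\xi$ is read as $1-\xi$.
- *Derivation.* The line has two earlier lines as *premises* (possibly equal), and every boolean assignment that violates it also violates a premise.

The original system [CCT87] permits only nonnegative linear combinations and division with rounding. Our lower bound is for the semantic system, even with real coefficients.

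Our upper bound is for Resolution, which the original system simulates with polynomial overhead. To weaken a clause, add axioms $\lambda\ge0$. To resolve two clauses, add them, add $\lambda\ge0$ for each remaining literal that occurs only once, and divide by two.

### 1.2 Dag-like result

**Theorem 1** ([GKMP20]). *A polynomial-time algorithm $\mathcal A$ maps each 3-CNF formula $F$ with $n\geq2$ variables to an unsatisfiable CNF formula $\mathcal A(F)$ with the following properties.*

- *For satisfiable $F$, the formula $\mathcal A(F)$ has a Resolution refutation, and hence a CP refutation, of length $n^{O(1)}$.*
- *For unsatisfiable $F$, every semantic CP refutation of $\mathcal A(F)$ has length at least $2^{\lfloor n/9\rfloor}$.*

An algorithm automating CP could thus decide 3-SAT: run it on $\mathcal A(F)$ for polynomially many steps and see whether it finishes. The paper [GKMP20] also contains a separate result on tree-like CP, based on Gap-Hitting-Set, which we do not treat.

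## 2 Overview of proof

We keep the plan of [GKMP20]: first create a gap in *block-width*, then lift it to a gap in length. Formal definitions follow in Section 3.

**Block-width.** Let the variables of an unsatisfiable formula $G$ be divided into blocks. The block-width of a clause is the number of blocks it mentions. A *junta-dag* is a refutation whose lines may be arbitrary constraints, and $\mathrm{jw}(G)$ is the least $w$ such that constraints on at most $w$ blocks suffice. The following is our version of the Atserias–Müller gap.

**Lemma 2** (Block-width gap). *From a 3-CNF formula $F$ with $n\ge2$ variables one can construct in polynomial time an unsatisfiable CNF formula $\mathrm{Shift}(F)$. It has $n$ blocks of $\ell=O(n^3)$ variables, and its clauses have block-width at most $2$. Moreover:*

- *For satisfiable $F$, it has a Resolution refutation of length $O(n^4)$ and block-width at most $2$.*
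- *For unsatisfiable $F$, we have $\mathrm{jw}(\mathrm{Shift}(F))>n/9$.*

**Lifting block-width.** The composed formula $G\circ\mathrm{Ind}_m$ hides each variable of $G$ in a *row* of $m$ bits. One *pointer* per block says which position of that block's rows holds the real values. Write $\mathrm{cut}(\cdot)$ and $\mathrm{res}(\cdot)$ for minimum refutation length in semantic CP and in Resolution.

**Theorem 3** (Block lifting). *Let $G$ be an unsatisfiable CNF formula with $n$ blocks of $\ell$ variables, and let $m\ge 6n\ell$. If $\Pi$ is a Resolution refutation of $G$ of block-width at most $d$, then*

$$2^{\mathrm{jw}(G)-1}\;\le\;\mathrm{cut}(G\circ\mathrm{Ind}_m)\;\le\;\mathrm{res}(G\circ\mathrm{Ind}_m)\;\le\;n+2m^{d+1}|\Pi|.$$

To deduce Theorem 1, let $\mathcal A(F):=\mathrm{Shift}(F)\circ\mathrm{Ind}_m$ with $m:=6n\ell$. By Fact 4 below, this formula is unsatisfiable and can be written down in polynomial time. If $F$ is satisfiable, it has a Resolution refutation of length $O(m^3n^4)=n^{O(1)}$. Otherwise $\mathrm{jw}(\mathrm{Shift}(F))\ge\lfloor n/9\rfloor+1$, which gives the lower bound.

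**The lower-bound idea.** An inequality is violated when a sum is too small, and each row contributes its own term to that sum. The inequality therefore stays violated if we replace a row by a string that contributes no more.

For each row, we let the lines take turns, as in a sports draft. Each line picks $2^{m-w}$ strings of least contribution among those still available. So many strings can all agree in at most $w$ positions. Only after the draft do we choose the pointers, at random. For every line, they miss these positions in all but fewer than $w$ blocks. In the blocks where they miss, the line's picks let us rewrite the hidden values freely while keeping the line violated. The line thus behaves like a constraint on fewer than $w$ blocks.

**Relation to earlier proofs.** The gadget, and the idea of ordering each row separately by its contribution, come from [GKMP20]. The draft descends from the bottom-up removal of error sets in [GGKS18, GKMP20], and it resembles bottleneck counting [HC99, Sok24]. A random restriction followed by a union bound over lines is a classical method for Resolution [BP96, DR03, AM20]. What appears to be new is that the draft can be held before the pointers are chosen, which makes the classical method work for CP.

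The formula $\mathrm{Shift}(F)$ is a stripped-down relative of those in [AM20, RGN+21]. Its short refutation follows a satisfying assignment, an idea of Pudlák [Pud03]. Its hardness is that of the weak pigeonhole principle, as in [RGN+21]. Iterating that principle along binary strings goes back to [PWW88]. We argue with a standard adversary [Pud00, AD08].

## 3 Dag-like definitions

Throughout this section and the next, $G$ is an unsatisfiable CNF formula over variables $z_{ij}$, where $i\in[n]$ and $j\in[\ell]$. *Block* $i$ consists of $z_{i1},\dots,z_{i\ell}$.

### 3.1 Resolution

We treat clauses as sets of literals. A *Resolution refutation* derives the empty clause from the clauses of $G$ by two rules: from $A\vee\xi$ and $B\vee\neg\xi$ infer $A\vee B$, and from $A$ infer the *weakening* $A\vee B$. A clause *touches* a block if it mentions a variable of that block. The *block-width* of a refutation is the largest number of blocks touched by one of its clauses.

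### 3.2 Junta-dags

As in [GGKS18, GKMP20], we describe a line by the set of assignments it rules out. A *junta-dag* for $G$ is a sequence of sets $Z_1,\dots,Z_N\subseteq(\{0,1\}^\ell)^n$ in which the *root* $Z_N$ contains every assignment and each $Z_t$ is of one of two kinds.

- *Leaf.* Some clause of $G$ is falsified by every $z\in Z_t$.
- *Non-leaf.* We have $Z_t\subseteq Z_{t'}\cup Z_{t''}$ for some $t',t''<t$.

The junta-dag has *block-width* at most $w$ if, for every $t$, membership in $Z_t$ depends only on a set $J_t\subseteq[n]$ of at most $w$ blocks. We define

$$\mathrm{jw}(G):=\text{least block-width of a junta-dag for }G.$$

A Resolution refutation becomes a junta-dag when each clause is replaced by its set of falsifying assignments. So $\mathrm{jw}(G)$ is well defined and at most $n$.

### 3.3 CNF encoding

The formula $G\circ\mathrm{Ind}_m$ has *selector* variables $s_{ip}$ and *data* variables $y_{ijp}$, for $i\in[n]$, $j\in[\ell]$, $p\in[m]$. We call $y_{ij}:=(y_{ij1},\dots,y_{ijm})$ a *row*. For a pointer vector $x\in[m]^n$ and a clause $D$ over the variables of $G$, put

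$$D^x\;:=\;\bigvee_{i\text{ touched by }D}\neg s_{i,x_i}\;\;\vee\;\;\big(D\text{ with each }z_{ij}\text{ replaced by }y_{i,j,x_i}\big).$$

The clauses of $G\circ\mathrm{Ind}_m$ are the *selector clauses* $\bigvee_p s_{ip}$ for $i\in[n]$, and the clauses $D^x$ for $D\in G$ and $x\in[m]^n$. This is the column-index composition of [GKMP20], with the pointers written in unary.

**Fact 4.** *The formula $G\circ\mathrm{Ind}_m$ is unsatisfiable. If the clauses of $G$ have block-width $O(1)$, it can be constructed in time polynomial in $n$, $\ell$, $m$, and the size of $G$.*

*Proof.* Given a satisfying assignment, choose $x$ with $s_{i,x_i}=1$ for all $i$. Then $z_{ij}:=y_{i,j,x_i}$ would satisfy $G$. For the second statement, $D^x$ depends only on the pointers of the blocks that $D$ touches. A clause of block-width $d$ therefore yields just $m^d$ clauses. ∎

## 4 Dag-like lifting

Here we prove Theorem 3. The middle inequality holds because every Resolution step is a sound inference.

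**Upper bound.** For each clause $D$ of $\Pi$ in turn, we derive all of the at most $m^d$ clauses $D^x$. Axioms become axioms and weakenings become weakenings.

Suppose $D$ is obtained by resolving $A$ and $B$ on $z_{ij}$. Resolving $A^x$ and $B^x$ on $y_{i,j,x_i}$ gives $D^x\vee\neg s_{i,x_i}$. If $D$ touches block $i$, this clause is $D^x$. Otherwise $D^x$ does not depend on $x_i$, so by varying $x_i$ we obtain $D^x\vee\neg s_{ip}$ for every $p\in[m]$. Resolving these with the $i$-th selector clause gives $D^x$. Apart from the $n$ selector clauses, we spend at most $2m$ lines on each $D^x$, as required.

**Lower bound.** We first prove a lemma about a single row (§4.1). We then use it to turn a short CP refutation into a junta-dag of small block-width (§4.2).

### 4.1 The draft

**Draft Lemma.** *Let $1\le k\le m$ and $N<2^{k-1}$, and let $f_1,\dots,f_N\colon\{0,1\}^m\to\mathbb R$. There are sets*

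$$\{0,1\}^m=P_0\supseteq P_1\supseteq\dots\supseteq P_N$$

*and sets $K_1,\dots,K_N\subseteq[m]$, each of size at most $k$, such that for all $p\in[m]$ and $b\in\{0,1\}$:*

*(a) Some $r\in P_N$ has $r_p=b$.*

*(b) If $t\in[N]$, $p\notin K_t$, and $r\in P_t$, then some $r'\in P_{t-1}$ has $r'_p=b$ and $f_t(r')\le f_t(r)$.*

*Proof.* For $t=1,\dots,N$, let $Q_t$ consist of $2^{m-k}$ strings of $P_{t-1}$ with the smallest values of $f_t$, breaking ties arbitrarily. Put $P_t:=P_{t-1}\smallsetminus Q_t$.

In total we remove $N2^{m-k}<2^{m-1}$ strings. So the process never runs out of strings, and $P_N$ contains more than half of the cube. This gives (a).

Let $K_t$ be the set of positions in which all strings of $Q_t$ agree. Then $2^{m-k}=|Q_t|\le2^{m-|K_t|}$, so $|K_t|\le k$. If $p\notin K_t$, some $r'\in Q_t$ has $r'_p=b$. By the choice of $Q_t$, we have $f_t(r')\le f_t(r)$ for every $r\in P_t$. This gives (b). ∎

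### 4.2 Juntas from inequalities

Let $w:=\mathrm{jw}(G)$, and suppose $G\circ\mathrm{Ind}_m$ has a semantic CP refutation of length $N<2^{w-1}$. Note that $1\le w\le n\le m$. We reach a contradiction by constructing a junta-dag for $G$ of block-width less than $w$.

**Step 1: Hold the drafts.** Group the terms of line $t$ by rows, writing it as

$$g_t(s)+\sum_{i,j}f^{ij}_t(y_{ij})\;\ge\;\theta_t .$$

For each row $(i,j)$, apply the Draft Lemma with $k:=w$ to $f_1^{ij},\dots,f_N^{ij}$. This yields sets $P_t^{ij}$ and $K_t^{ij}$. The products $Y_t:=\prod_{i,j}P_t^{ij}$ are sets of assignments to the data variables, and $Y_0\supseteq Y_1\supseteq\dots\supseteq Y_N$.

**Step 2: Fix the pointers.** Choose $x\in[m]^n$ uniformly at random, and let

$$J_t:=\big\{\,i\in[n]\;:\;x_i\in K_t^{i1}\cup\dots\cup K_t^{i\ell}\,\big\}.$$

The sets $K_t^{ij}$ do not depend on $x$. So for each $t$, the $n$ events $i\in J_t$ are independent, and each has probability at most $w\ell/m$. Using $\binom nw\le(en/w)^w$ and $m\ge6n\ell$, we get

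$$\Pr\big[\,|J_t|\ge w\,\big]\;\le\;\binom nw\Big(\frac{w\ell}m\Big)^w\;\le\;\Big(\frac{en\ell}m\Big)^w\;\le\;2^{-w}.\tag{1}$$

Since $N<2^w$, some $x$ has $|J_t|<w$ for all $t$. Fix this $x$, and set $s_{ip}:=1$ if $p=x_i$ and $s_{ip}:=0$ otherwise. Whether a line is violated now depends only on the data $y$. Let $\pi(y)$ be the hidden assignment to the variables of $G$, that is, $\pi(y)_{ij}:=y_{i,j,x_i}$.

**Step 3: Translate the lines.** Define

$$Z_t:=\big\{\,z\;:\;\text{some }y\in Y_t\text{ violates line }t\text{ and has }\pi(y)\text{ equal to }z\text{ on the blocks }J_t\,\big\}.$$

Membership in $Z_t$ depends only on the blocks in $J_t$.

**Claim 5.** *Every $z\in Z_t$ equals $\pi(y')$ for some $y'\in Y_{t-1}$ that violates line $t$.*

*Proof.* Let $y\in Y_t$ witness that $z\in Z_t$. We define $y'$ row by row. If $i\in J_t$, keep $y'_{ij}:=y_{ij}$. This string lies in $P_t^{ij}\subseteq P_{t-1}^{ij}$ and already has the bit $z_{ij}$ in position $x_i$.

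If $i\notin J_t$, then $x_i\notin K_t^{ij}$. Property (b) gives a string $y'_{ij}\in P^{ij}_{t-1}$ with the bit $z_{ij}$ in position $x_i$ and with $f_t^{ij}(y'_{ij})\le f_t^{ij}(y_{ij})$.

Thus $y'\in Y_{t-1}$ and $\pi(y')=z$. No row's contribution to line $t$ has increased, so the line is still violated. ∎

It remains to check that $Z_1,\dots,Z_N$ is a junta-dag.

- *Root.* Every $y$ violates the last line, $0\ge1$. By (a), applied to each row, every $z$ equals $\pi(y)$ for some $y\in Y_N$. So $Z_N$ contains every assignment.
- *Non-leaf.* Suppose line $t$ has premises $t',t''<t$. Let $z\in Z_t$ and take $y'$ from Claim 5. By soundness, $y'$ violates a premise, say $t'$. Since $y'\in Y_{t-1}\subseteq Y_{t'}$ and $\pi(y')=z$, we have $z\in Z_{t'}$. So $Z_t\subseteq Z_{t'}\cup Z_{t''}$.
- *Leaf.* Suppose line $t$ is an axiom. If no $y$ violates it, then $Z_t=\emptyset$, which is a leaf. Otherwise, by our setting of the selectors, the line encodes $D^x$ for some $D\in G$ and our fixed $x$. Whenever $y'$ violates this line, $\pi(y')$ falsifies $D$. By Claim 5, every $z\in Z_t$ falsifies $D$.

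This junta-dag has block-width less than $w=\mathrm{jw}(G)$, a contradiction. Theorem 3 follows. ∎

**Remark** (not needed for Theorem 1). The lifting bound in [GKMP20] is $m^{\Omega(\mathrm{bw}(G))}$, where $m=(n\ell)^5$ and $\mathrm{bw}(G)$ is the least block-width of a Resolution refutation. Our argument gives this too. Run the drafts with $k:=cw$, where $c:=\lfloor\frac14\log_2m\rfloor$. For large $m$, the bound in (1) becomes $(ecn\ell/m)^w\le2^{-k}$, so the length is at least $2^{k-1}=m^{\Omega(w)}$.

Moreover, $\mathrm{bw}(G)\le3\,\mathrm{jw}(G)$. Given a junta-dag, derive for each $t$ the clauses on all variables of $J_t$ that exclude the members of $Z_t$. At a leaf these are weakenings of an axiom. At a non-leaf, weaken the clauses for $t'$ and $t''$ to all variables of $J_t\cup J_{t'}\cup J_{t''}$, and resolve away those outside $J_t$. At the root, resolve away the remaining variables.

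## 5 Block-width gap

Here we prove Lemma 2. After deleting repetitions, we may assume that $F$ has $O(n^3)$ clauses.

### 5.1 The shift formula

For $h\in\{0,1\}^n$ and $b\in\{0,1\}$, let $\sigma_b(h):=(h_2,\dots,h_n,b)$. These are the two successors of $h$ in the de Bruijn graph. The formula $\mathrm{Shift}(F)$ says:

> *There is a list of $n$ strings, each falsifying $F$, that is closed under $\sigma_0$ and $\sigma_1$.*

It has one block for each *node* $v\in[n]$. The block contains

- a *label* $h_v=(h_{v,1},\dots,h_{v,n})$;
- a *witness* variable $c_{v,C}$ for each clause $C$ of $F$;
- an *edge* variable $e_{v,b,u}$ for each $b\in\{0,1\}$ and each node $u\ne v$.

Thus $\ell=O(n^3)$. For a variable $\xi$ and a bit $\beta$, write $[\xi=\beta]$ and $[\xi\ne\beta]$ for the literals expressing these conditions. For a literal $\lambda$ of $F$, write $\lambda(h_v)$ for the corresponding literal over $h_v$. For every node $v$ we include the following clauses.

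**(A1)** *The label falsifies $F$.* Include $\bigvee_C c_{v,C}$, and $\neg c_{v,C}\vee\neg\lambda(h_v)$ for every clause $C$ of $F$ and every $\lambda\in C$.

**(A2)** *Both successors exist.* Include $\bigvee_{u\ne v}e_{v,b,u}$ for $b=0,1$.

**(A3)** *If $e_{v,b,u}$ holds, then $h_u=\sigma_b(h_v)$.* For all $u\ne v$, $j\in[n-1]$, and $b,\beta\in\{0,1\}$, include

$$\neg e_{v,b,u}\vee[h_{u,n}=b]\qquad\text{and}\qquad\neg e_{v,b,u}\vee[h_{v,j+1}\ne\beta]\vee[h_{u,j}=\beta].$$

The formula can be constructed in polynomial time, and each clause touches at most two blocks. It is unsatisfiable for every $F$. Indeed, $n$ shifts turn any string into any other, so by (A2) and (A3) all $2^n$ strings would occur among the $n$ labels.

### 5.2 Upper bound

Suppose $\alpha\in\{0,1\}^n$ satisfies $F$. For $0\le i\le n$, the clause

$$E_{v,i}:=\bigvee_{j=1}^{i}\,[h_{v,\,n-i+j}\ne\alpha_j]$$

says that $h_v$ does not end in $\alpha_1\cdots\alpha_i$. We derive these clauses for all $v$, in the order $i=n,n-1,\dots,0$. This gives a refutation, since $E_{v,0}$ is empty.

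**Case $i=n$.** Each clause $C$ of $F$ has a literal $\lambda_C$ that is true under $\alpha$. Then $\neg\lambda_C(h_v)$ is a literal of $E_{v,n}$. Resolve $\bigvee_Cc_{v,C}$ with the clauses $\neg c_{v,C}\vee\neg\lambda_C(h_v)$, and weaken the result to $E_{v,n}$. This takes $O(n^3)$ lines per node.

**Case $i<n$.** Let $b:=\alpha_{i+1}$. For each $u\ne v$, resolve the literals of $E_{u,i+1}$ one at a time against the clauses (A3) for $e_{v,b,u}$. The last literal, $[h_{u,n}\ne b]$, disappears. Each other literal $[h_{u,\,n-i-1+j}\ne\alpha_j]$ is replaced by $[h_{v,\,n-i+j}\ne\alpha_j]$. The result is $\neg e_{v,b,u}\vee E_{v,i}$. Resolving these $n-1$ clauses with (A2) gives $E_{v,i}$. This takes $O(n^2)$ lines per pair $(v,i)$.

The refutation has length $O(n^4)$, and each of its clauses touches at most two blocks.

### 5.3 Lower bound

Suppose $F$ is unsatisfiable. Call an assignment $\rho$ to all variables of a set $I$ of blocks *good* if both of the following hold.

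1. It satisfies every clause of $\mathrm{Shift}(F)$ that touches only blocks in $I$.
2. For each $(v,b)\in I\times\{0,1\}$, exactly one node $u$, the *target* of $(v,b)$, has $e_{v,b,u}=1$. These $2|I|$ targets are distinct.

The empty assignment is good, and so is the restriction of a good assignment to fewer blocks.

**Claim 6.** *If $I\subseteq I'\subseteq[n]$ and $|I'|\le n/3$, then every good assignment on $I$ extends to a good assignment on $I'$.*

*Proof.* It suffices to add one node $v\notin I$, assuming $|I|+1\le n/3$.

- *Label.* If $v$ is the target of a pair $(u,b)$ with $u\in I$, then that pair is unique, and we set $h_v:=\sigma_b(h_u)$. Otherwise we choose $h_v$ arbitrarily.
- *Witness.* Since $F$ is unsatisfiable, $h_v$ falsifies some clause $C$. Set $c_{v,C}:=1$, and set the other witness variables of $v$ to $0$.
- *Edges.* The set $I$, the node $v$, and the existing targets account for at most $3|I|+1\le n-2$ nodes. Make two of the other nodes the targets of $(v,0)$ and $(v,1)$, and set the remaining edge variables of $v$ to $0$.

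The targets are still distinct, and (A1) and (A2) hold at $v$. The clauses (A3) for edges from $I$ to $v$ hold by the choice of $h_v$. Those for edges from $v$ to $I$ hold because their edge variables are $0$. ∎

Now suppose $Z_1,\dots,Z_N$ is a junta-dag for $\mathrm{Shift}(F)$ in which each $Z_t$ depends only on a set $J_t$ of at most $n/9$ blocks. Say that $t$ is *reached* if some $z\in Z_t$ restricts to a good assignment on $J_t$. By Claim 6 there is a good assignment on $J_N$, so the root is reached.

Let $t$ be the least reached index, and let $\rho$ be a corresponding good assignment on $J_t$. Every total extension of $\rho$ lies in $Z_t$.

- *If $Z_t$ is a leaf,* then some clause of $\mathrm{Shift}(F)$ is falsified by every total extension of $\rho$. So $\rho$ itself sets all literals of that clause to false, contradicting goodness.
- *If $Z_t\subseteq Z_{t'}\cup Z_{t''}$ with $t',t''<t$,* use Claim 6 to extend $\rho$ to a good assignment on $J_t\cup J_{t'}\cup J_{t''}$, a set of at most $n/3$ blocks. Extend this arbitrarily to a total assignment $z$. Then $z\in Z_t$, so $z$ lies in $Z_{t'}$ or $Z_{t''}$. Since $z$ is good on both $J_{t'}$ and $J_{t''}$, one of $t',t''$ is reached. This contradicts the choice of $t$.

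Hence $\mathrm{jw}(\mathrm{Shift}(F))>n/9$. This proves Lemma 2, and with it Theorem 1. ∎
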